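\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\sS}{\mathrm{S}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Stochastic model reduction for all times]{2D Euler equations with transport noise as a stochastic model reduction valid for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

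\begin{abstract}
The two-scale Euler system of Flandoli and Pappalettera is known to converge, on bounded time intervals, to the 2D Euler equations with Stratonovich transport noise. We prove that for non-degenerate forcing the convergence holds on the whole half line, with the supremum in time inside the expectation and with a rate, for bounded vorticities below a threshold. For homogeneous forcing the threshold is proportional to the enstrophy input. For a class of power-law forcings, the mean error tends to zero uniformly in time for every bounded vorticity.
\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^2=(\R/2\pi\Z)^2$ we consider the system, introduced by Flandoli and Pappalettera \cite{FP21},
\begin{align}\label{eq:E}\tag{E}
\begin{cases}
d\xi_\sL^\eps+(u_\sL^\eps+u_\sS^\eps)\cdot\nabla\xi_\sL^\eps\,dt=0,\\
d\xi_\sS^\eps+u_\sL^\eps\cdot\nabla\xi_\sS^\eps\,dt=-\eps^{-2}\xi_\sS^\eps\,dt+\eps^{-2}\sum_k\theta_k\,d\beta^k,\\
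u_\sL^\eps=K\ast\xi_\sL^\eps,\qquad u_\sS^\eps=K\ast\xi_\sS^\eps,\qquad \xi_\sL^\eps|_{t=0}=\xi_0 .
\end{cases}
\end{align}
It describes the large and small scales of the vorticity of an ideal fluid. Here $K\ast{}=-\nabla^\perp(-\Delta)^{-1}$ is the Biot-Savart operator, the $\beta^k$ are countably many independent Brownian motions, and the $\theta_k$ have zero mean. As in \cite{FP21}, the small scales start from the invariant Gaussian measure of the linear part of their equation, and the fields $\sigma_k=K\ast\theta_k$ always satisfy
\begin{itemize}
\item[(\textbf{A1})] $\sum_k\|\sigma_k\|_{C^2}<\infty$.
\end{itemize}
We write $\B_M$ for the set of zero-mean functions with $\|\xi\|_{L^\infty}\le M$. The main theorem of \cite{FP21} says that, for $\xi_0\in\B_M$ and fixed $T<\infty$, the large scales converge on $[0,T]$ as $\eps\to0$ to the solution of
\begin{equation}\label{eq:L}\tag{L}
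d\xi_\sL+u_\sL\cdot\nabla\xi_\sL\,dt+\sum_k\sigma_k\cdot\nabla\xi_\sL\circ d\beta^k=0,\quad u_\sL=K\ast\xi_\sL,\quad \xi_\sL|_{t=0}=\xi_0 .
\end{equation}
The vorticity converges weakly, and the velocity converges in mean in $C([0,T],L^1)$.

Our purpose is to take $T=\infty$. This is impossible under (A1) alone (Proposition~\ref{prop:sharp}), so we assume that the forcing is non-degenerate in one of two senses. Let $\{e_k\}$, $k\in\Z^2_0=\Z^2\setminus\{0\}$, be the real Fourier basis, in which $e_k,e_{-k}$ are $\sqrt2\cos(k\cdot x)$ and $\sqrt2\sin(k\cdot x)$ for $k$ in a half lattice.
\begin{itemize}
\item[(\textbf{F})] $\theta_k=q_ke_k$ with $q_k=q_{-k}\ge0$, and $q_k\neq0$ for two non-parallel $k\in\Z^2_0$.
\item[(\textbf{H})] The $\sigma_k$ are smooth and finitely many, and their lifts to the projectivized tangent bundle of $\T^2$ satisfy H\"ormander's bracket condition at every point.
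\end{itemize}
Under (F), condition (A1) reads $\sum|k|q_k<\infty$, and we set
\[
\kappa=\sum_kq_k^2,\qquad a=\min_{|e|=1}\frac1\kappa\sum_kq_k^2\frac{(k\cdot e)^2}{|k|^2}\in(0,\tfrac12].
\]
Thus $\kappa$ is the enstrophy input, and $a=\frac12$ whenever $q_k$ depends only on $|k|$. Condition (H) requires no symmetry. It holds, for instance, for every finite smooth family containing small perturbations of $\cos x_1,\sin x_1,\cos x_2,\sin x_2$.

\begin{thm}\label{thm:main}
Assume (F) or (H). There are $M_*,\eps_0,\mu,\nu,C>0$ such that, for all $\xi_0\in\B_{M_*}$ and $\eps\le\eps_0$,
\begin{equation}\label{eq:main}
\E\Big[\sup_{t\ge0}e^{\mu t}\|u_\sL^\eps(t)-u_\sL(t)\|_{L^2}\Big]\le C|\log\eps|^{-\nu}.
\end{equation}
Consequently, for every $s\in(0,1)$ and $f\in L^1(\T^2)$, uniformly in $\xi_0\in\B_{M_*}$,
\[
\E\Big[\sup_{t\ge0}\Big(\|u_\sL^\eps(t)-u_\sL(t)\|_{C^s}+\Big|\int_{\T^2}\big(\xi_\sL^\eps(t)-\xi_\sL(t)\big)f\,dx\Big|\Big)\Big]\to0 .
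\]
Under (F) one can take $M_*=c(a)\kappa$, where $c(a)>0$ depends only on $a$.
\end{thm}

The threshold disappears if the supremum over long times is taken outside the expectation and the forcing is a sufficiently isotropic power law. We identify $k$ with the complex number $k_1+ik_2$.
\begin{itemize}
\item[(\textbf{P})] (F) holds with all $q_k>0$, and $|k|^\alpha q_k$ has a positive limit at infinity for some non-integer $\alpha>3$. Moreover, for every even $j$ with $2\le j<2\alpha$,
\begin{equation}\label{eq:iso}
\sum_kq_k^2|k|^{-2}k^{j}=\sum_kq_k^2|k|^{-4}k^{j+2}=0 .
\end{equation}
\end{itemize}
The relations \eqref{eq:iso} can always be achieved by increasing finitely many $q_k$ (Section~\ref{ssec:large}). So (P) is the example $q_k\sim|k|^{-3-\delta}$ of \cite{FP21}, with $\delta$ not an integer, up to finitely many coefficients.

\begin{thm}\label{thm:large}
Assume (P). For all $M,S<\infty$,
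\[
\lim_{\eps\to0}\ \sup_{\xi_0\in\B_M}\ \sup_{t_0\ge0}\ \E\Big[\sup_{t_0\le t\le t_0+S}\|u_\sL^\eps(t)-u_\sL(t)\|_{L^2}\Big]=0 .
\]
The same holds for the $C^s$ norm, $s<1$, and for the vorticity tested against $f\in L^1$.
\end{thm}

On the half line, neither the weak topology for the vorticity nor some non-degeneracy can be dispensed with.

\begin{prop}\label{prop:sharp}
(i) Assume either (F) and $\xi_0\in\B_{M_*}$, or (P) and $\xi_0\in\B_M$ for some $M$. For every $\eps\in(0,1]$,
\[
\lim_{t\to\infty}\E\|\xi_\sL^\eps(t)-\xi_\sL(t)\|_{L^2}^2=2\|\xi_0\|_{L^2}^2 .
\]
(ii) There are a smooth forcing and arbitrarily small smooth data $\xi_0\ne0$ such that, for every $\eps>0$, almost surely $\sup_{t\ge0}\|u_\sL^\eps(t)-u_\sL(t)\|_{L^1}=2\|u_\sL(0)\|_{L^1}$.
\end{prop}

Two questions remain open. We expect Theorem~\ref{thm:main} to hold on every ball $\B_M$, but above the threshold we can only prove Theorem~\ref{thm:large}. We also do not know whether the logarithmic rate in \eqref{eq:main} is optimal. It comes from the doubly exponential loss in Yudovich's stability estimate.

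The result of \cite{FP21} has been extended in several directions. The self-interaction of the small scales was included in \cite{FP22}. Debussche and Pappalettera \cite{DP} treated a large class of viscous models and found an It\^o-Stokes drift; see \cite{DH,DHM} for further developments and \cite{LS,LT} for fractional forcing. A pathwise Wong-Zakai theorem for bounded vorticity is in \cite{RT}. To our knowledge, all these results concern bounded time intervals. For uniform-in-time diffusion approximation of finite-dimensional systems, see \cite{XZ}.

Our proof shows that the small scales mix the large ones, at a rate independent of $\eps$, before the error has had time to grow. It therefore draws on the theory of mixing of passive scalars \cite{BBPS,GY}. Decay estimates from a negative Sobolev space to itself are proved in \cite{CDG,BFPS}, and their stability is studied in \cite{ACF}. From \cite{BFPS} we take the idea of building a symbol from an eigenfunction on the projective bundle and using a Lasota-Yorke inequality. Mixing by an Ornstein-Uhlenbeck velocity on a bounded interval is proved in \cite{Pa}, and exponential mixing for a regularized Euler equation with rough transport noise in \cite{LTZ}. The correctors of Sections~\ref{sec:char} and~\ref{sec:decay} come from the perturbed test function method, used in this context in \cite{DP}. Theorem~\ref{thm:large} starts from the observation of Coghi and Maurelli \cite{CM} that isotropic transport noise dissipates kinetic energy. The difficulties specific to \eqref{eq:E} are that the scalar is active and inviscid, its velocity is not Lipschitz, and the advecting field is correlated in time and reacts to the scalar.

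Section~\ref{sec:mot} comments on the hypotheses, and Section~\ref{sec:not} contains notation and a commutator estimate. Section~\ref{sec:char} quantifies the convergence on bounded intervals. In Section~\ref{sec:form} we construct a quadratic form that is dissipated by \eqref{eq:L}, and in Section~\ref{sec:decay} we correct it to obtain decay for \eqref{eq:E}. The three results above are proved in Section~\ref{sec:all}.

\section{Motivations}\label{sec:mot}

In the derivation of \eqref{eq:E} in \cite[Section 2]{FP21}, the unit of time is tied to $\eps$; in the atmospheric example it is one hour. A reduced model is usually run for much longer. Gronwall's argument controls the error only up to times of order $\log|\log\eps|$, so a different mechanism is needed to justify such use.

The threshold $c(a)\kappa$ is natural for a model of small scales. Under (F), replace $\theta_k(x)$ by $N\theta_k(Nx)$ with $N$ an integer. The intensity $\sum\|\sigma_k\|_{L^2}^2$ of the transport noise and the number $a$ do not change, while $\kappa$ is multiplied by $N^2$. Hence any bounded datum and any positive intensity are covered by Theorem~\ref{thm:main} once the forcing acts at a sufficiently small length.

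We measure mixing in $H^{-1/2}$ for two reasons. Area-preserving linear maps act unitarily on symbols of degree $-1$, so a non-degenerate noise has a spectral gap on them. Also, the Euler nonlinearity changes this norm at a rate at most $C\|\xi\|_{L^\infty}$, with no logarithmic loss. The threshold expresses the competition between these two rates.

\section{Notation and preliminaries}\label{sec:not}

The torus carries the normalized Lebesgue measure, and $\|\cdot\|_p$ is the $L^p$ norm. For zero-mean $\xi$ we put
\[
\|\xi\|_*^2=\|\xi\|_{H^{-1/2}}^2=\sum_{n\ne0}|n|^{-1}|\hat\xi(n)|^2 .
\]
The set $\B_M$ is compact for this norm. If $\xi\in\B_M$, then $K\ast\xi$ is bounded in $W^{1,p}$ for all $p<\infty$ and has modulus of continuity $CM\gamma$, where $\gamma(r)=r\log(e+1/r)$ is concave and increasing. We drop the subscript $\sL$, take $\eps\le1$, and write $\E_t,\PP_t$ for conditioning on the past up to time $t$. Constants may depend on the forcing and on $M$, but not on $\eps$, $t$ or $\xi_0\in\B_M$.

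\subsection{Reformulation of the system}
Let $Y^k$ be the independent stationary processes, of variance $\frac12$, which solve
\[
dY^k=-\eps^{-2}Y^kdt+\eps^{-1}d\beta^k .
\]
With $w_k=\|\sigma_k\|_{C^2}$ and $c_0=\sum w_k$, define
\[
|Y|^2=\sum_kw_k(Y^k)^2,\qquad\rho=\eps^2|Y|^2,\qquad v=\sum_kY^k\sigma_k .
\]
Then $\|v\|_{C^2}\le\sum w_k|Y^k|\le c_0^{1/2}|Y|$, and the moments of $|Y_t|$ are finite and independent of $t$ and $\eps$. Writing $\xi_\sS^\eps=\eps^{-1}\sum Y^k\theta_k+\zeta$, system \eqref{eq:E} becomes
\begin{align}
&\partial_t\xi^\eps+(b+\eps^{-1}v)\cdot\nabla\xi^\eps=0,\qquad b=u^\eps+K\ast\zeta,\label{eq:xi}\\
&\partial_t\zeta+u^\eps\cdot\nabla\zeta=-\eps^{-2}\zeta-\eps^{-1}\sum_kY^ku^\eps\cdot\nabla\theta_k,\qquad\zeta_0=0 .\label{eq:zeta}
\end{align}
This system is solved path by path in the Yudovich class, as in \cite[Section 6]{FP21}. The solution is adapted, $\xi^\eps$ is transported by the measure-preserving flow of $b+\eps^{-1}v$, and $\zeta$ is given by Duhamel's formula along the flow of $u^\eps$. Hence $\xi_t^\eps\in\B_M$, and \eqref{eq:zeta} gives
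\begin{equation}\label{eq:zetaL2}
\frac d{dt}\|\zeta\|_2^2\le-\eps^{-2}\|\zeta\|_2^2+C|Y|^2\|u^\eps\|_2^2 .
\end{equation}
In particular $\E[\|\zeta_t\|_2^2(1+|Y_t|^4)]\le C\eps^2$.

By \cite{BFM}, equation \eqref{eq:L} has a unique bounded distributional solution, and it is transported by the measure-preserving stochastic flow of its characteristics. The solution is a Markov process on $\B_M$, and we shall also start it at a time $t_0$ from a datum determined by the past.

\subsection{Quadratic forms}
Let $\Psi$ be the class of real symmetric pseudo-differential operators on $\T^2$ with symbol in $S^{-1}_{1,0}$. For $A\in\Psi$, bounded zero-mean $\xi$ and divergence-free $U\in L^2$, set
\[
A[\xi]=\la\xi,A\xi\ra,\qquad D_UA[\xi]=2\la\xi,U\cdot\nabla A\xi\ra .
\]
For smooth $U$, the latter is the form of the commutator $D_UA=[U\cdot\nabla,A]\in\Psi$. Since $A$ maps $L^2$ to $H^1$, and $\xi^\eps$ is continuous in $L^2$ and locally Lipschitz in $H^{-1}$,
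\begin{equation}\label{eq:chain}
\frac d{dt}A[\xi^\eps]=D_bA[\xi^\eps]+\eps^{-1}\sum_kY^kD_{\sigma_k}A[\xi^\eps].
\end{equation}

Let $P_N=\chi(D/N)$, where $0\le\chi\le1$ is smooth, radial, equal to $1$ on $\{|n|\le1\}$ and supported in $\{|n|\le2\}$. Sums over $N,L$ run over $1,2,4,\dots$. We use the $B^{-1/3}_{3,3}$ norm $\|\xi\|_B^3=\sum_NN^{-1}\|P_N\xi\|_3^3$. We have $\sum_NN^{-1}\|P_N\xi\|_2^2\le C\|\xi\|_*^2$, so H\"older's inequality and the Besov embedding give, with absolute constants,
\begin{equation}\label{eq:besov}
\|\xi\|_B^3\le C\|\xi\|_\infty\|\xi\|_*^2,\qquad\|\xi\|_B\le C\|\xi\|_2 .
\end{equation}
Let $\tn A$ be the best constant in the three inequalities
\begin{equation}\label{eq:three}
\begin{gathered}
|A[\xi]|\le\tn A\,\|\xi\|_*^2,\qquad|D_UA[\xi]|\le\tn A\,\|U\|_{C^1}\|\xi\|_*^2,\\
|D_{K\ast g}A[\xi]|\le\tn A\,\|g\|_B\|\xi\|_B^2 .
\end{gathered}
\end{equation}
The third is a flux estimate of the type in \cite{CET,CCFS}. By \eqref{eq:besov}, for $\xi\in\B_M$,
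\begin{equation}\label{eq:nonlin}
|D_{K\ast\xi}A[\xi]|\le CM\tn A\,\|\xi\|_*^2,\qquad|D_{K\ast g}A[\xi]|\le CM\tn A\,\|g\|_2\|\xi\|_* .
\end{equation}

\begin{lem}\label{lem:forms}
For $A\in\Psi$, the number $\tn A$ is bounded by finitely many seminorms of the symbol. If $A=h(D)\in\Psi$ and (F) holds, then $\tn{D_{\sigma_k}A}\le C_hw_k$.
\end{lem}

\begin{proof}
\emph{Step 1.} A \emph{block at scale $N$} is a real symmetric operator $S$ whose kernel has frequencies at most $N$ in each variable. Put
\[
[S]=\int_{\T^2}\sup_{x-y=z}\big(|S(x,y)|+|z||\nabla_xS(x,y)|\big)dz+\max_{r=2,3}\|[\nabla,S]\|_{L^r\to L^r}.
\]
We claim that if $A\xi=\sum_NS_N\xi$ in $H^1$ for all $\xi\in L^2$, with $S_N$ a block at scale $N$ and $[S_N]\le\Lambda/N$, then $\tn A\le C\Lambda$.

The first inequality in \eqref{eq:three} follows from $|S_N[\xi]|\le[S_N]\|P_N\xi\|_2^2$. For the other two let $(p,r)=(\infty,2)$ or $(3,3)$, and split
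\[
U=\bar U+\sum_{L\ge N}U_L,\qquad\bar U=P_NU,\quad U_L=(P_{2L}-P_L)U .
\]
With $f=P_{8N}\xi$ we have $D_{\bar U}S_N[\xi]=\la f,[\bar U\cdot\nabla,S_N]f\ra$, and
\[
[\bar U\cdot\nabla,S_N]f=\sum_i\big([\bar U_i,\partial_iS_N]f+[\partial_i,S_N](\bar U_if)\big).
\]
The first operator has kernel $(\bar U_i(x)-\bar U_i(y))\partial_{x_i}S_N(x,y)$, and $[\partial_i,S_N]$ is symmetric. Hence $|D_{\bar U}S_N[\xi]|\le C[S_N]\|\bar U\|_{W^{1,p}}\|f\|_r^2$. The function $U_L\cdot\nabla S_N\xi$ has frequencies at most $5L$, so Bernstein's inequalities give
\[
|D_{U_L}S_N[\xi]|\le C\|P_{8L}\xi\|_r\cdot L^{-1}\|P_{8L}U\|_{W^{1,p}}\cdot N[S_N]\|f\|_r .
\]
Set $x_L=L^{-1/r}\|P_{8L}\xi\|_r$ and $y_L=L^{-1/p}\|P_{8L}U\|_{W^{1,p}}$. Since $1/p+2/r=1$,
\[
|D_UA[\xi]|\le C\Lambda\sum_{N\le L}(N/L)^{1/r}x_Nx_Ly_L\le C\Lambda\|x\|_{\ell^r}^2\|y\|_{\ell^p}.
\]
As $\|P_{8L}K\ast g\|_{W^{1,3}}\le C\|P_{8L}g\|_3$, the claim follows.

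\emph{Step 2.} Let $\Delta_1=P_1$ and $\Delta_L=P_L-P_{L/2}$. If $m$ is a multiplier of order $-1$, the convolution kernel $G_L$ of $m(D)\Delta_L$ satisfies
\begin{equation}\label{eq:GL}
\int|z|^i|\nabla^lG_L(z)|\,dz\le C_mL^{l-i-1},\qquad0\le i,l\le2 .
\end{equation}
Every $A\in\Psi$ has the form $\sum_{j\in\Z^2}e^{ij\cdot x}m_j(D)$, with $C_{m_j}$ rapidly decreasing in $j$. The real symmetric part of $e^{ij\cdot x}m_j(D)\Delta_L$ is a block at a scale comparable to $L+|j|$, and has $[\,\cdot\,]\le C(1+|j|)C_{m_j}/L$. Grouping these blocks by scale, we get $\tn A\le C\sum_j(1+|j|)^2C_{m_j}$.

\emph{Step 3.} Take $m=h$. The operator $S^L=[\sigma_k\cdot\nabla,h(D)\Delta_L]$ has kernel
\[
(\sigma_k(x)-\sigma_k(y))\cdot\nabla G_L(x-y),
\]
and $[\partial_i,S^L]$ has the same kernel with $\partial_i\sigma_k$ in place of $\sigma_k$. Recall that $\|\nabla\sigma_k\|_\infty\le Cq_k$ and $w_k\asymp|k|q_k$. By \eqref{eq:GL}, the integral in $[S^L]$ is at most $Cq_k/L$, and $[S^L]\le Cw_k/L$. For $L>|k|$, the operator $S^L$ is a block at scale $4L$, so this suffices.

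The sum $S=\sum_{L\le|k|}S^L$ is one block at a scale comparable to $|k|$, and the integral in $[S]$ is at most $Cq_k$. By Mikhlin's theorem, $\nabla h(D)P_L$ is bounded on $L^r$ uniformly in $L$, so $\|[\nabla,S]\|_{L^r\to L^r}\le Cq_k$ as well. Thus $[S]\le Cw_k/|k|$, and Step 1 applies.
\end{proof}

\section{Convergence of characteristics on bounded intervals}\label{sec:char}

We need a quantitative form of the theorem of \cite{FP21} that can be restarted at any time. As in \cite{FP21,FP22}, we compare characteristics. Only (A1) is used here.

\begin{prop}\label{prop:finite}
Let $\xi_0\in\B_M$, $t_0\ge0$ and $T\ge1$. Let $\bar u$ be the velocity of the solution of \eqref{eq:L} that starts from $\xi^\eps_{t_0}$ at time $t_0$. Then
\[
\E\sup_{t_0\le t\le t_0+T}\|u_t^\eps-\bar u_t\|_2^2\le CT\eps^{\exp(-CT)} .
\]
\end{prop}

\begin{proof}
Let $X$ and $\bar X$ be the flows of \eqref{eq:xi} and \eqref{eq:L} from time $t_0$, lifted to $\R^2$. For smooth $f$ we have $|f(x)-f(y)|\le C|x-y|(g(x)+g(y))$, where $g$ is the maximal function of $|\nabla f|$. Both flows preserve measure, so
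\[
|\la\xi^\eps-\bar\xi,f\ra|\le M\|f(X)-f(\bar X)\|_1\le C\|X-\bar X\|_2\|\nabla f\|_2 .
\]
This means that
\begin{equation}\label{eq:loeper}
\|u^\eps-\bar u\|_2\le C\|X-\bar X\|_2 .
\end{equation}

Define $R=\eps v(X)+\frac{\eps^2}2(v\cdot\nabla v)(X)$ and $Z=X+R-\bar X$. Let $c=\frac12\sum\sigma_k\cdot\nabla\sigma_k$, a Lipschitz field. We have $\dot X=(b+\eps^{-1}v)(X)$, and the drift of $Y^kY^l$ is $\eps^{-2}(\delta_{kl}-2Y^kY^l)$. In the product rule the terms $\eps^{-1}v$ and $v\cdot\nabla v$ cancel, leaving
\[
dZ=\big(u^\eps(X)-\bar u(\bar X)+c(X)-c(\bar X)+r(X)\big)dt+\sum_k\big(\sigma_k(X)-\sigma_k(\bar X)+r_k(X)\big)d\beta^k,
\]
where
\[
r=K\ast\zeta+\eps b\cdot\nabla v+\tfrac12(\eps^2b+\eps v)\cdot\nabla(v\cdot\nabla v),\qquad r_k=\tfrac\eps2(\sigma_k\cdot\nabla v+v\cdot\nabla\sigma_k).
\]
At each time, $\E[\|R\|_2^2+\|r\|_2^2+\sum\|r_k\|_2^2]\le C\eps^2$. With $s=|Z|+|R|\ge|X-\bar X|$, we have pointwise
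\[
|Z||\bar u(X)-\bar u(\bar X)|\le Cs\gamma(s)\le C\gamma(s^2).
\]
Apply It\^o's formula to $\|Z\|_2^2$, and use \eqref{eq:loeper} together with the Burkholder-Davis-Gundy and Jensen inequalities. For $y(t)=\eps^2+\E\sup_{[t_0,t_0+t]}\|Z\|_2^2$ this gives
\[
y(t)\le C\eps^2+C\int_0^t\gamma(y(t'))\,dt'.
\]
If $z'=C\gamma(z)$, then $\ell=\log(e+1/z)$ satisfies $\ell'\ge-C\ell$. By comparison, $y(T)\le2(C\eps^2)^{\exp(-CT)}$ whenever the right-hand side is at most $1/e$. In the opposite case the proposition is trivial, because the velocities are bounded.

Finally, splitting into intervals of length $\eps^2$ and using stationarity, we get $\E\sup|Y|^4\le CT\eps^{-2}$ on $[t_0,t_0+T]$. Hence $\E\sup\|R\|_2^2\le CT\eps$, and \eqref{eq:loeper} concludes the proof.
\end{proof}

\section{A dissipated quadratic form}\label{sec:form}

The noise in \eqref{eq:L} acts on quadratic forms through the operator
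\[
\LL A=\tfrac12\sum_kD_{\sigma_k}D_{\sigma_k}A .
\]

\begin{prop}\label{prop:form}
Assume (F) or (H). There are $M_*,\lambda>0$, $C_*\ge0$ and $A\in\Psi$ such that $A[\xi]\asymp\|\xi\|_*^2$, $\tn{D_{\sigma_k}A}\le Cw_k$, and
\begin{equation}\label{eq:diss}
\LL A[\xi]+D_{K\ast\xi}A[\xi]\le-\lambda A[\xi]+C_*A[\xi]^{3/2}\qquad\text{for all }\xi\in\B_{M_*}.
\end{equation}
Under (F) one can take $M_*=c(a)\kappa$. Under (H) one can take $C_*=0$.
\end{prop}

\subsection{Homogeneous forcing}
Assume (F). Adding the contributions of $k$ and $-k$, one finds that $\LL$ maps an even multiplier $h(D)$ to the multiplier
\begin{equation}\label{eq:Lh}
\LL h(n)=\sum_kc(n,n+k)\big(h(n+k)-h(n)\big),\qquad c(n,n+k)=q_k^2\frac{(k^\perp\cdot n)^2}{|k|^4}.
\end{equation}
This is the operator of the spectrum equation in \cite{Ga,LTZ}. Note that $c(n,0)=0$. The next lemma takes care of low frequencies.

\begin{lem}\label{lem:glue}
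Let $h_0,d$ be positive even functions on $\Z^2_0$, with $h_0\to0$ at infinity. Suppose that $\LL h_0\le-2d$ outside a finite set, and that $c(n,m)=O(d(n))$ as $n\to\infty$ for each fixed $m$. Then there is a positive even $h$ such that $\LL h<0$ everywhere, while $h=h_0$ and $\LL h\le-d$ outside a finite set.
\end{lem}

\begin{proof}
Choose $\delta>0$ so small that $\LL h_0\le-2d$ outside the finite set $\mathcal F=\{h_0>\delta\}$, and let $h_1=\min(h_0,\delta)$. On $\mathcal F$ the function $h_1$ is maximal, so $\LL h_1\le0$. Outside $\mathcal F$ we have $\LL h_1\le\LL h_0\le-2d$.

Let $g(n)=(R^2-|n|^2)_+$. For fixed $n$, as $R\to\infty$,
\[
\LL g(n)\to-\sum_kc(n,n+k)|k|^2\le-a\kappa|n|^2 .
\]
Fix $R$ such that $\LL g<0$ on $\mathcal F$. Since $g$ has finite support, $\LL g\le Cd$. Then $h=h_1+g/C$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form} under (F)]
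\emph{Step 1: the symbol.} Let $\mathfrak m=\kappa^{-1}\sum q_k^2\delta_{k/|k|}$ and
\[
\LL_\infty=\frac\kappa2\int\big((e^\perp\cdot n)\,e\cdot\nabla_n\big)^2\,\mathfrak m(de).
\]
Let $\omega$ be the polar angle of $n$, and let $s_e(\omega)=e^\perp\cdot n/|n|$. For a $\pi$-periodic function $\phi(\omega)$,
\[
(e^\perp\cdot n)\,e\cdot\nabla_n\frac{\phi}{|n|}=-\frac{T_e\phi}{|n|},\qquad T_e\phi=s_e(s_e\phi)' .
\]
Each $T_e$ is skew-symmetric in $L^2(d\omega)$. So $\frac12\int T_e^2\,\mathfrak m(de)$ is a non-positive Sturm-Liouville operator, with leading coefficient $\frac12\int s_e^4\,d\mathfrak m\ge a^2/2$. Let $-\lambda_0$ be its top eigenvalue, and let $\phi$ be the smooth positive eigenfunction with $\min\phi=1$.

If $\lambda_0=0$, then $T_e\phi=0$ for some $e$, so $s_e\phi$ is constant. This is impossible because $s_e$ changes sign. Hence $\lambda_0>0$. The probability measures with $\int s_e^2\,d\mathfrak m\ge a$ for all $\omega$ form a weakly compact set. The coefficients of the operator are trigonometric polynomials of degree at most four that depend continuously on $\mathfrak m$, and the top eigenvalue is simple. Therefore $\lambda_0$ is bounded below, and each $C^j$ norm of $\phi$ is bounded above, in terms of $a$ alone.

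\emph{Step 2: the lattice.} Put $h_0=\phi/|n|$, so that $\LL_\infty h_0=-\kappa\lambda_0h_0$. By symmetry, $\LL h_0(n)$ is the sum over $k$ of
\[
\tfrac12c(n,n+k)\big(h_0(n+k)+h_0(n-k)-2h_0(n)\big).
\]
This term is bounded by $Cq_k^2/|n|$. For $|k|\le|n|/2$ this follows from Taylor's formula, and for $|k|>|n|/2$ from $(k^\perp\cdot n)^2\le|k|^2|n|\min(|n|,|n\pm k|)$. For fixed $k$, the term differs from its counterpart in $\LL_\infty h_0$ by $O(|n|^{-2})$. By dominated convergence, $\LL h_0=-\kappa\lambda_0h_0+o(1/|n|)$.

Since $c(n,m)=O(|n|^{-2})$, Lemma~\ref{lem:glue} applies with $d=\kappa\lambda_0h_0/3$. Let $A=h(D)$. Then $A\in\Psi$ and $A[\xi]\asymp\|\xi\|_*^2$, and Lemma~\ref{lem:forms} bounds $\tn{D_{\sigma_k}A}$. For some $R$ and $\lambda>0$,
\begin{equation}\label{eq:LA}
\LL A[\xi]\le-\lambda A[\xi]-\tfrac16\kappa\lambda_0\|(1-P_R)\xi\|_*^2 .
\end{equation}

\emph{Step 3: the nonlinearity.} Let $\xi\in\B_M$ and $u=K\ast\xi$. We apply \eqref{eq:besov} to $(1-P_R)\xi$, whose supremum is at most $M$ times an absolute constant. This gives
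\[
|D_uh_0(D)[\xi]|\le C(a)\|\xi\|_B^3\le C'(a)M\|(1-P_R)\xi\|_*^2+C_R\|\xi\|_*^3 .
\]
Since $u\cdot\nabla\xi=\operatorname{curl}\operatorname{div}(u\otimes u)$, we have $|\la\xi,u\cdot\nabla f\ra|\le C\|f\|_{C^2}\|u\|_2^2$. As $h-h_0$ has finite support, it follows that $|D_u(h-h_0)(D)[\xi]|\le C\|\xi\|_*^3$. Together with \eqref{eq:LA}, this proves \eqref{eq:diss} with $M_*=\kappa\lambda_0/(6C'(a))$.
\end{proof}

\subsection{Forcing without symmetry}

\begin{proof}[Proof of Proposition~\ref{prop:form} under (H)]
Let $G$ be the group generated by the flows of the $\sigma_k$. By Chow's theorem it acts transitively on the projectivized tangent bundle. Taking annihilators identifies this bundle with the projectivized cotangent bundle, with coordinates $(x,\omega)\in\T^2\times\R/\pi\Z$.

\emph{Step 1: $G$ preserves no non-zero smooth non-negative symmetric 2-tensor.} The null directions of such a tensor form an invariant set, so there are none, and the tensor is a Riemannian metric. Its curvature is constant by transitivity, hence zero by the Gauss-Bonnet theorem. The Killing fields of a flat torus form a space of dimension two, whereas by (H) the $\sigma_k$ generate a Lie algebra of dimension at least three. This is a contradiction.

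\emph{Step 2: high frequencies.} If an operator has principal symbol $p=\phi(x,\omega)/|n|$, its commutator with $\sigma_k\cdot\nabla$ has principal symbol $\{\sigma_k\cdot n,p\}=(T_k\phi)/|n|$. Here $T_k=\tilde\sigma_k+\frac12\operatorname{div}\tilde\sigma_k$, where $\tilde\sigma_k$ is the lifted field; this uses $\operatorname{div}\sigma_k=0$. The $T_k$ are skew-symmetric. By H\"ormander's theorem and Bony's maximum principle, $\frac12\sum T_k^2$ has discrete spectrum, and its top eigenvalue $-\lambda_0\le0$ has a smooth positive eigenfunction $\phi$.

If $\lambda_0=0$, then $p$ is invariant under the cotangent action of $G$. The tensor $V\mapsto\int_{\{p(x,\cdot)\ge1\}}(n\cdot V)^2dn$ is then invariant, contrary to Step 1. So $\lambda_0>0$. Choose $A_0\in\Psi$ with principal symbol $p$. After adding a large multiple of $(1-\Delta)^{-1}$, G\aa rding's inequality gives $A_0[\xi]\asymp\|\xi\|_*^2$. The operator $\LL A_0+\lambda_0A_0$ has order $-2$.

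Let $\Phi_t$ be the stochastic flow of $dx=\sum\sigma_k(x)\circ d\beta^k$. Put $\mathcal U_t\xi=\xi\circ\Phi_t^{-1}$ and $\mathcal P_tS=\E[\mathcal U_t^*S\,\mathcal U_t]$. Conjugation by a volume-preserving diffeomorphism preserves $\Psi$, with seminorms bounded polynomially in the $C^j$ norms of the map and its inverse. For $\Phi_t$ these norms have all moments \cite{Ku}. Thus $\mathcal P_t$ is a semigroup on $\Psi$, and $\frac d{dt}\mathcal P_t=\mathcal P_t\LL$ by It\^o's formula. Since $\LL$ preserves the order of an operator, Gronwall's lemma gives
\begin{equation}\label{eq:crude}
e^{-Ct}\|\xi\|_{H^{-s}}^2\le\E\|\mathcal U_t\xi\|_{H^{-s}}^2\le e^{Ct}\|\xi\|_{H^{-s}}^2,\qquad s=\tfrac12,1,
\end{equation}
and then $\mathcal P_TA_0[\xi]\le e^{-\lambda_0T}A_0[\xi]+C_T\|\xi\|_{H^{-1}}^2$. Taking first $T$ and then $R$ large, we obtain
\begin{equation}\label{eq:high}
\E\|\mathcal U_T\xi\|_*^2\le\tfrac14\|\xi\|_*^2\qquad\text{if }\hat\xi(n)=0\text{ for }|n|\le R .
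\end{equation}

\emph{Step 3: low frequencies.} The argument is that of the stochastic RAGE theorem \cite{CHV}. Since $\Phi_t$ and $\Phi_t^{-1}$ have the same law, $\mathcal P_t$ is a self-adjoint contraction semigroup on the Hilbert-Schmidt operators on zero-mean $L^2$. So $\mathcal P_t(-\Delta)^{-1}$ converges in that space to a symmetric fixed point $S$. By strict convexity of the norm, $\mathcal U_t^*S\,\mathcal U_t=S$ almost surely. The martingale part of $S[\mathcal U_tf]$ therefore vanishes for smooth $f$, which means that $S$ commutes with every $\sigma_k\cdot\nabla$, and hence with $G$.

Suppose that $S\ne0$. Then it has a non-trivial finite-dimensional $G$-invariant eigenspace. This space is spanned by eigenfunctions of the hypoelliptic operator $\sum(\sigma_k\cdot\nabla)^2$, so it has an orthonormal basis of smooth non-constant functions $f_i$. The tensor $\sum df_i\otimes df_i$ is invariant, contrary to Step 1. Hence $S=0$. Interpolating between $H^{-1}$ and $L^2$, we conclude that
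\[
y(t)=\sup_{\|\xi\|_2=1}\E\|\mathcal U_t\xi\|_*^2\to0 .
\]

\emph{Step 4.} Let $z(t)=\sup_{\|\xi\|_*=1}\E\|\mathcal U_t\xi\|_*^2$. Split $\xi$ at frequency $R$, and use \eqref{eq:high} and the independence of the increments of $\Phi$. This gives
\[
z(t+T)\le\tfrac12z(t)+2Ry(t+T).
\]
So $z(T')\le\frac12$ for some $T'>0$. Let $A=\int_0^{T'}\mathcal P_t(-\Delta)^{-1/2}dt\in\Psi$. Then $A[\xi]\asymp\|\xi\|_*^2$ by \eqref{eq:crude}, and
\[
\LL A[\xi]=\E\|\mathcal U_{T'}\xi\|_*^2-\|\xi\|_*^2\le-\tfrac12\|\xi\|_*^2 .
\]
By \eqref{eq:nonlin}, inequality \eqref{eq:diss} holds with $C_*=0$ if $M_*$ is small. The bound on $\tn{D_{\sigma_k}A}$ follows from Lemma~\ref{lem:forms}, since there are finitely many $k$.
\end{proof}

\section{Decay of the large scales}\label{sec:decay}

The aim of this section is the following estimate.

\begin{prop}\label{prop:decay}
Assume (F) or (H), and let $M_*$ be as in Proposition~\ref{prop:form}. There are $\eps_0,\mu,C>0$ such that, for $\xi_0\in\B_{M_*}$ and $\eps\le\eps_0$,
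\[
\E\sup_{t\ge0}e^{2\mu t}\|\xi_t^\eps\|_*+\E\sup_{t\ge0}e^{2\mu t}\|\xi_t\|_*\le C\|\xi_0\|_* .
\]
\end{prop}

\subsection{The corrected functional}
We write $Q_t=A[\xi_t^\eps]$. To work on an unbounded interval, every error has to be proportional to $Q$, including those caused by rare large values of $Y$. This is the role of the weight $F$ below.

\begin{lem}\label{lem:V}
There are $0<\delta\le1\le\Lambda$ and $\eps_0>0$ with the following property. Let
\[
F(\rho)=1+\tfrac\delta\Lambda(e^{\Lambda\rho}-1),\qquad J=Q+\eps\|\zeta\|_2^2 .
\]
For $\xi_0\in\B_{M_*}$ and $\eps\le\eps_0$ there is a continuous semimartingale $V$, with $\frac12F(\rho)J\le V\le2F(\rho)J$, whose drift is at most $-\frac\delta2V+C_*Q^{3/2}$.
\end{lem}

\begin{proof}
\emph{Step 1: correctors.} Put $A_k=D_{\sigma_k}A$ and $A_{kl}=D_{\sigma_l}A_k$; all forms are evaluated at $\xi^\eps$. By Proposition~\ref{prop:form}, \eqref{eq:three} and \eqref{eq:nonlin},
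\[
|A_k|\le Cw_kQ,\qquad|A_{kl}|\le Cw_kw_lQ,\qquad|D_bA_k|\le Cw_k\big(Q+\|\zeta\|_2Q^{1/2}\big).
\]
For a finite set $I$ of indices, define
\[
\tilde Q=Q+\eps\sum_kY^kA_k+\frac{\eps^2}2\sum_{k,l\in I}Y^kY^lA_{kl}.
\]
Then $|\tilde Q-Q|\le C(\sqrt\rho+\rho)Q$. By \eqref{eq:chain} and the product rule, the drift of $\tilde Q$ is
\begin{multline*}
D_bA+\frac12\sum_{k\in I}A_{kk}+\sum_{(k,l)\notin I^2}Y^kY^lA_{kl}\\
+\eps\sum_kY^kD_bA_k+\frac12\sum_{k,l\in I}Y^kY^l(\eps D_v+\eps^2D_b)A_{kl}.
\end{multline*}
We use \eqref{eq:diss}, and apply Lemma~\ref{lem:forms} to the finitely many $A_{kl}$ with $k,l\in I$. The drift is then at most
\begin{equation}\label{eq:driftQ}
-\lambda Q+C_*Q^{3/2}+\big(\delta_I+C_I\eps+C_I\sqrt\rho\big)(1+|Y|^2)Q+C_I(1+\rho)\|\zeta\|_2Q^{1/2},
\end{equation}
where $\delta_I=C(\sum_{k\notin I}w_k)^{1/2}$.

\emph{Step 2: the weight.} Define
\[
V=\tilde Q+(F-1)Q+\eps F\|\zeta\|_2^2=FJ+\tilde Q-Q,\qquad F=F(\rho).
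\]
Since $F\ge1+\delta\Lambda\rho^2/2$, we have $|\tilde Q-Q|\le\frac12FQ$ once $\delta\Lambda$ is large. This gives the bounds on $V$. The derivative $F'=\delta e^{\Lambda\rho}$ satisfies
\begin{equation}\label{eq:F}
\begin{gathered}
\delta F\le F'\le\Lambda F,\qquad\delta(1+\rho)\le F',\qquad\delta\sqrt{\Lambda\rho}\le F',\\
F-1\le F'\min(\rho,\Lambda^{-1})\le F'\eps|Y|\Lambda^{-1/2}.
\end{gathered}
\end{equation}
We have $d\rho=(c_0-2|Y|^2)dt+2\eps\sum w_kY^kd\beta^k$. If $4c_0\Lambda\eps^2\le1$, the drift of $F$ is therefore at most $F'(c_0-\frac32|Y|^2)$. The processes $Q$ and $\|\zeta\|_2^2$ have bounded variation, and
\begin{align*}
\dot Q&\le C(1+\eps^{-1}|Y|)Q+C\|\zeta\|_2Q^{1/2},\\
\eps\tfrac d{dt}\|\zeta\|_2^2&\le-\eps^{-1}\|\zeta\|_2^2+C\eps|Y|^2Q .
\end{align*}
Combining these bounds with \eqref{eq:driftQ} and \eqref{eq:F}, the drift of $V$ is at most
\begin{multline*}
-\lambda Q+C_*Q^{3/2}+F'\big(c_0-\tfrac32|Y|^2\big)J-\eps^{-1}F\|\zeta\|_2^2\\
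+\big(\delta_I/\delta+C_{I,\delta}(\eps+\Lambda^{-1/2})\big)F'(1+|Y|^2)Q+C_{I,\delta}F'\|\zeta\|_2Q^{1/2}.
\end{multline*}
The last term is at most $\frac1{2\eps}F\|\zeta\|_2^2+C_{I,\delta}^2\Lambda\eps F'Q$.

\emph{Step 3: choice of the parameters.} Fix $\delta\le1$ with $2\delta(c_0+2)\le\lambda$. Then take $I$ large, then $\Lambda$ large, and finally $\eps_0$ small. The drift of $V$ is now at most
\[
-\lambda Q+C_*Q^{3/2}+F'(c_0+1-|Y|^2)Q-\tfrac1{4\eps}F\|\zeta\|_2^2 .
\]
For small $\eps$ we have $F'\le2\delta$ on $\{|Y|^2\le c_0+2\}$. Hence $F'(c_0+1-|Y|^2)\le-F'+\lambda$ everywhere. Since $F'\ge\delta F$, the drift is at most $-\delta FJ+C_*Q^{3/2}$, which proves the lemma.
\end{proof}

\subsection{Reaching a neighbourhood of zero}
When $C_*>0$, Lemma~\ref{lem:V} gives decay only for small $V$. The next lemma, which holds for every $M$, shows that this region is reached.

\begin{lem}\label{lem:reach}
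Assume (F), and let $M,L,\eta>0$. There are $p,\eps_1>0$ such that, for $\xi_0\in\B_M$, $\eps\le\eps_1$ and $t\ge0$,
\[
\PP_t\big(\|\xi^\eps_{t+1}\|_*+\rho_{t+1}+\eps\|\zeta_{t+1}\|_2^2\le\eta\big)\ge p\qquad\text{on }\{\rho_t\le1,\ \eps\|\zeta_t\|_2^2\le L\}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: controls.} Let $k,l$ be non-parallel forced modes. Let $S_k^r$ be the time-$r$ flow of the shear $\sigma_k$, and $\Pi_k$ the projection on the modes parallel to $k$. By the Riemann-Lebesgue lemma, applied to each Fourier mode, $\xi\circ S_k^{-r}\rightharpoonup\Pi_k\xi$ in $L^2$ as $r\to\infty$. Moreover $\Pi_l\Pi_k\xi=0$. Given $\xi\in\B_M$, choose first $r'$ and then $r$ large. The map $\Phi=S_l^{r'}\circ S_k^r$ then satisfies $\|\xi\circ\Phi^{-1}\|_*<\eta/4$.

This condition is open in $\xi$, and $\B_M$ is compact, so finitely many maps $\Phi$ suffice. Each is the time-one flow of a field $c_k(s)\sigma_k+c_l(s)\sigma_l$ with $c_k,c_l\in C_c^\infty(0,1)$. Put $c_j=0$ for the other indices.

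\emph{Step 2: change of measure.} Let $\tau<\frac12$ and $t_1=t+1-\tau$. Select the first $\Phi$ in the finite family that works for $\xi^\eps_{t_1}$, and put $g_j(s)=\tau^{-1}c_j((s-t_1)/\tau)$. By Girsanov's theorem there is a probability $\tilde\PP$, equal to $\PP$ up to time $t_1$, under which
\[
\tilde\beta^j=\beta^j-\int(g_j+\eps^2\dot g_j)\,ds
\]
are independent Brownian motions, and $\E_t[(d\tilde\PP/d\PP)^2]\le C_\tau$. The processes $\tilde Y^j=Y^j-\eps g_j$ solve the Ornstein-Uhlenbeck equation driven by $\tilde\beta^j$. On the event in the statement, this and \eqref{eq:zetaL2} give
\[
\tilde\E_t|\tilde Y_s|^2\le C,\qquad\tilde\E_t\|\zeta_s\|_2^2\le C\eps^2\qquad(t_1\le s\le t+1,\ \eps\le\tau),
\]
with $C$ independent of $\tau$.

\emph{Step 3: the solution follows the control.} Let $f$ be smooth, and let $f_s$ solve $\partial_sf_s+\sum g_j\sigma_j\cdot\nabla f_s=0$ with $f_{t+1}=f$. Then $f_{t_1}=f\circ\Phi$, and $\|f_s\|_{C^2}$ is bounded independently of $\tau$. The functions $m_j(s)=\la\xi^\eps_s,\sigma_j\cdot\nabla f_s\ra$ satisfy
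\[
|m_j|\le Cw_j,\qquad|\dot m_j|\le Cw_j\big(\|b\|_2+\eps^{-1}|\tilde Y|+\tau^{-1}\big).
\]
Using \eqref{eq:xi} and $\eps^{-1}\tilde Y^jds=d\tilde\beta^j-\eps\,d\tilde Y^j$, we obtain
\[
\la\xi^\eps_{t+1}-\xi^\eps_{t_1}\circ\Phi^{-1},f\ra=\int_{t_1}^{t+1}\la\xi^\eps,b\cdot\nabla f_s\ra\,ds+\sum_j\int_{t_1}^{t+1}m_j\,(d\tilde\beta^j-\eps\,d\tilde Y^j).
\]
Integrating the last term by parts, we see that the absolute value of the right-hand side has $\tilde\E_t$-mean at most $C_f(\sqrt\tau+\eps)$. We apply this to the Fourier modes $|n|\le R$. Since $Y_{t+1}=\tilde Y_{t+1}$,
\[
\tilde\E_t\big[\|\xi^\eps_{t+1}\|_*+\rho_{t+1}+\eps\|\zeta_{t+1}\|_2^2\big]\le\tfrac\eta4+2MR^{-1/2}+C_R(\sqrt\tau+\eps).
\]
Choose $R$, then $\tau$, then $\eps_1$, so that this is at most $\eta/2$. The event in the statement then has $\tilde\PP_t$-probability at least $\frac12$. By the Cauchy-Schwarz inequality, its $\PP_t$-probability is at least $1/(4C_\tau)$.
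\end{proof}

\subsection{Proof of Proposition~\ref{prop:decay}}
We have $Q\le2V$ and $Q\le C$. By Lemma~\ref{lem:V}, there are constants $C_1,C_2,v_*>0$, independent of $\eps$, such that with $\vartheta=e^{-\delta/4}$:
\begin{itemize}
\item[(a)] $e^{-C_1t}V_t$ is a supermartingale;
\item[(b)] $\E_tV_{t+1}\le\vartheta V_t+C_2$;
\item[(c)] $e^{\delta t/4}V_t$ is a supermartingale as long as $V\le v_*$.
\end{itemize}
Since $\zeta_0=0$ and $\E e^{\Lambda\rho_0}\le2$ for small $\eps$, we also have $\E V_0\le C\|\xi_0\|_*^2$. We claim that for some $c_1>0$ and all integers $n\geq0$,
\begin{equation}\label{eq:Vn}
\E V_n^{1/2}\le Ce^{-c_1n}\|\xi_0\|_* .
\end{equation}
Under (H) this is immediate, because $C_*=0$. Under (F) we argue as in the proof of Harris' theorem in \cite{HM}.

Let $\vartheta'=(1+\vartheta)/2$, $v_0=(1-\vartheta)v_*/2$ and $v_1=\max\{v_0,2C_2/(1-\vartheta)\}$. Lemma~\ref{lem:reach} provides $p>0$ such that $\PP_t(V_{t+1}\le v_0/2)\ge p$ on $\{\rho_t\le1,\ V_t\le v_1\}$. Put $W=\min(V,v_0)+\eta V$, where $\eta>0$ satisfies $\vartheta'+\eta e^{C_1}<1$ and $\eta C_2\le pv_0/4$. On $\{\rho_t\le1\}$ there are three cases.
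\begin{itemize}
\item If $V_t\le v_0$, then by (c) the level $v_*$ is reached before time $t+1$ with probability at most $V_t/v_*$. So $\E_t\min(V_{t+1},v_0)\le(\vartheta+v_0/v_*)V_t$, and $\E_tW_{t+1}\le(\vartheta'+\eta e^{C_1})V_t$.
\item If $v_0\le V_t\le v_1$, then $\E_tW_{t+1}\le v_0-pv_0/2+\eta(V_t+C_2)\le W_t-pv_0/4$.
\item If $V_t\ge v_1$, then $\E_tW_{t+1}\le W_t-\eta(1-\vartheta')V_t$ by (b).
\end{itemize}
In each case $\E_tW_{t+1}\le e^{-c}W_t$, with $c>0$ independent of $\eps$. On $\{\rho_t>1\}$, property (a) and Jensen's inequality give $\E_tW_{t+1}\le e^{C_1}W_t$. Hence, with $C_3=C_1+c$, the sequence
\[
W_n\exp\Big(cn-C_3\sum_{j<n}\rho_j\Big)
\]
is a supermartingale. The covariance of the Gaussian vector $(w_k^{1/2}Y^k_j)_{k,\,j<n}$ has trace $nc_0/2$, and its operator norm is bounded uniformly in $n$ and $\eps$. For small $\eps$ it follows that
\[
\E\exp\Big(C_3\sum_{j<n}\rho_j\Big)\le e^{C_3c_0\eps^2n}\le e^{cn/2}.
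\]
Since $W\asymp V$, the Cauchy-Schwarz inequality yields \eqref{eq:Vn}.

By (a), $\PP_n(\sup_{[n,n+1]}V>r)\le e^{C_1}V_n/r$, so $\E_n\sup_{[n,n+1]}V^{1/2}\le CV_n^{1/2}$. Summing over $n$ proves the estimate for $\xi^\eps$, with any $\mu<c_1/2$. By Proposition~\ref{prop:finite} and interpolation, $\xi^\eps\to\xi$ in probability in $C([0,T],H^{-1/2})$ for every $T$. Fatou's lemma then gives the estimate for $\xi$.\qed

\section{Convergence for all times}\label{sec:all}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Proposition~\ref{prop:finite} on $[0,T]$ and Proposition~\ref{prop:decay} on $[T,\infty)$, together with $\|K\ast\xi\|_2\le\|\xi\|_*$. For some $C_4$ and all $T\ge1$,
\[
\E\sup_{t\ge0}e^{\mu t}\|u^\eps_t-u_t\|_2\le Ce^{\mu T}\big(T\eps^{\exp(-C_4T)}\big)^{1/2}+Ce^{-\mu T}.
\]
Take $T=(2C_4)^{-1}\log|\log\eps|$. Then $\eps^{\exp(-C_4T)}=\exp(-|\log\eps|^{1/2})$, and \eqref{eq:main} follows with $\nu=\mu/(2C_4)$.

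The velocities are bounded in every $W^{1,p}$, so $\|u^\eps-u\|_{C^s}\le C\|u^\eps-u\|_2^\beta$ for some $\beta\in(0,1)$. For $f\in L^1$ and smooth $g$,
\[
|\la\xi^\eps-\xi,f\ra|\le2M_*\|f-g\|_1+\|\nabla g\|_2\|u^\eps-u\|_2 .
\]
These two inequalities give the remaining assertions.\qed

\subsection{Large data}\label{ssec:large}
We first check that \eqref{eq:iso} can be achieved by increasing finitely many $q_k$. It is enough that the vectors $(|k|^{-2}k^j,|k|^{-4}k^{j+2})_j$, $k\in\Z^2_0$, generate the whole space as a convex cone. If they did not, a non-zero real linear functional would be non-negative on all of them. This would mean that $\sum_j|k|^{j-2}p_j(\arg k)\ge0$ for all $k$, where the $p_j$ are zero-mean trigonometric polynomials, not all zero. The last non-zero $p_j$ is negative in some rational direction, and large $k$ in that direction give a contradiction.

\begin{lem}\label{lem:energy}
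Assume (P). There is a positive even function $h(n)=|n|^{-2}+r(n)$, with $r$ finitely supported, such that $\LL h<0$ on $\Z^2_0$.
\end{lem}

\begin{proof}
Let $h_0=|n|^{-2}$. By \eqref{eq:Lh}, $\LL h_0(n)=\sum_kq_k^2|k|^{-2}g(k/n)$, where for $z=te^{i\omega}$
\[
g(z)=\sin^2\omega\,\big(|1+z|^{-2}-1\big),\qquad g(-1)=0 .
\]
The function $g$ is bounded, because $|\sin\omega|\le|1+z|$, and it is continuous away from $-1$. For $t<1$, the generating function of the Chebyshev polynomials gives
\[
g=\sum_{j\ge1}g_j,\qquad g_j(z)=\tfrac12(-t)^j\big(\cos j\omega-\cos(j+2)\omega\big).
\]
So the angular mean of $g$ is zero for $t<1$. For $t>1$ it equals $\frac12(t^{-2}-1)$, since $|1+z|=t|1+1/z|$.

Let $m$ be the even integer with $2\alpha-2<m<2\alpha$. By \eqref{eq:iso} and the symmetry of $q_k$, we may replace $g$ in the sum by
\[
\tilde g(z)=\tfrac12\big(g(z)+g(-z)\big)-\big(g_2+g_4+\dots+g_m\big)(z).
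\]
This function has the same angular means as $g$, and $|\tilde g|\le C\min(t^{m+2},t^m)$. Hence $|z|^{-2\alpha-2}\tilde g(z)$ has a radially decreasing integrable majorant. Let $q_\infty=\lim|k|^\alpha q_k$. The quantity $|n|^{2\alpha}\LL h_0(n)$ is a Riemann sum of mesh $1/|n|$ for this function, with weights $(|k|^\alpha q_k)^2$. Therefore
\[
\lim_{n\to\infty}|n|^{2\alpha}\LL h_0(n)=q_\infty^2\int_{\R^2}\frac{\tilde g(z)}{|z|^{2\alpha+2}}\,dz=\pi q_\infty^2\int_1^\infty\frac{t^{-2}-1}{t^{2\alpha+1}}\,dt<0 .
\]
Since $c(n,n')=O(|n|^{-2\alpha-2})$ for fixed $n'$, Lemma~\ref{lem:glue} applies with $d$ a multiple of $|n|^{-2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
\emph{Step 1: stability of zero for \eqref{eq:L}.} Let $h$ be as in Lemma~\ref{lem:energy}, with $r$ supported in $\{|n|\le R\}$. Put $Q=h(D)[\xi]\asymp\|u\|_2^2$. Apply It\^o's formula to each $|\hat\xi(n)|^2$ and sum; the series converge absolutely because $\xi\in L^2$ and $h\asymp|n|^{-2}$. We get
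\[
dQ=\big((\LL h)(D)[\xi]+D_uh(D)[\xi]\big)dt+\sum_ka_k\,d\beta^k,\qquad a_k=D_{\sigma_k}h(D)[\xi].
\]
Set $\Gamma=\sum a_k^2$, $\ell^2=\sum_{|n|\le2R}|\hat\xi(n)|^2\le CQ$ and $\mathcal N=\operatorname{div}(u\xi)$. Since $u\cdot\nabla(-\Delta)^{-1}\xi=0$ and $\sigma_k\cdot\nabla(-\Delta)^{-1}\xi=-u\cdot\nabla(-\Delta)^{-1}\theta_k$,
\[
D_uh(D)[\xi]=-2\la\mathcal N,r(D)\xi\ra,\qquad a_k=2q_k|k|^{-2}\la\mathcal N,e_k\ra+2\la\xi,\sigma_k\cdot\nabla r(D)\xi\ra .
\]
All $q_k$ are positive, so the second identity gives $|\la\mathcal N,e_k\ra|\le C(\Gamma^{1/2}+\ell^2)$ for $|k|\le R$. In other words, the quadratic variation controls the nonlinear term. Since $\LL h<0$, the drift of $Q$ is at most
\[
-c\ell^2+C\ell(\Gamma^{1/2}+\ell^2).
\]
This is at most $C_5\Gamma$ whenever $Q\le Q_*$, for suitable $C_5,Q_*>0$. With $\psi(x)=1-e^{-2C_5x}$, the process $\psi(Q)$ is thus a supermartingale until $Q$ reaches $Q_*$. Hence
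\begin{equation}\label{eq:stable}
\PP\Big(\sup_{t\ge0}Q_t\ge x\Big)\le\frac{\psi(Q_0)}{\psi(x)},\qquad0<x\le Q_* .
\end{equation}

\emph{Step 2: decay for \eqref{eq:L}.} Fix $\eta>0$. Let $\eps\to0$ in Lemma~\ref{lem:reach} at $t=0$, using Proposition~\ref{prop:finite}. This gives $\PP(Q_1\le\eta)\ge p>0$, uniformly in $\xi_0\in\B_M$. By the Markov property and \eqref{eq:stable},
\[
\PP\Big(\sup_{t\ge n}Q_t\ge x\Big)\le(1-p)^n+\frac{\psi(\eta)}{\psi(x)} .
\]
Since $\eta$ and $x$ are arbitrary and $Q$ is bounded,
\begin{equation}\label{eq:mT}
m(T)=\sup_{\xi_0\in\B_M}\E\sup_{t\ge T}\|u_t\|_2\to0\qquad\text{as }T\to\infty .
\end{equation}

\emph{Step 3: restarting.} Fix $T\ge1$. If $t_0\le T$, apply Proposition~\ref{prop:finite} on $[0,T+S]$. If $t_0>T$, let $\bar u$ be the velocity of the solution of \eqref{eq:L} that starts from $\xi^\eps_{t_0-T}\in\B_M$ at time $t_0-T$. On $[t_0,t_0+S]$ we use
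\[
\|u^\eps-u\|_2\le\|u^\eps-\bar u\|_2+\|\bar u\|_2+\|u\|_2 .
\]
In both cases the expectation in the theorem is at most
\[
2m(T)+\big(C(T+S)\eps^{\exp(-C(T+S))}\big)^{1/2}.
\]
Let $\eps\to0$ and then $T\to\infty$. The other topologies follow as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
(i) Both vorticities have $L^2$ norm $\|\xi_0\|_2$, so we must show that $\E\la\xi^\eps_t,\xi_t\ra\to0$. Put $\Gamma_t(n)=\E[\overline{\hat\xi^\eps_t(n)}\,\hat\xi_t(n)]$. The It\^o drift of $\hat\xi(n)$ is $-\nu_n\hat\xi(n)-in\cdot\widehat{u\xi}(n)$, where $\nu_n=\frac12\sum_kc(n,n+k)\ge c|n|^2$. The process $\hat\xi^\eps(n)$ has bounded variation, so there is no cross-variation to compensate this damping. Thus
\[
|\dot\Gamma_t(n)+\nu_n\Gamma_t(n)|\le|n|f_t(n),
\]
where, by the Cauchy-Schwarz inequality and Parseval's identity,
\[
\sum_nf_t(n)\le M^2\,\E\big[\|u_t\|_2+\|b_t+\eps^{-1}v_t\|_2\big]\le C/\eps .
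\]
For $t,R\ge1$, Duhamel's formula on $[t-1,t]$ gives
\[
\sum_{|n|>R}|\Gamma_t(n)|\le M^2e^{-cR^2}+\frac C\eps\int_0^1\sup_{|n|>R}|n|e^{-c|n|^2s}\,ds\le\frac C{\eps R}.
\]
The modes $|n|\le R$ contribute at most $MR\,\E\|u_t\|_2$, which tends to zero by Proposition~\ref{prop:decay} or by \eqref{eq:mT}. Let $t\to\infty$ and then $R\to\infty$.

(ii) Take a single field $\sigma=(g(x_2),0)$, where $g$ is smooth, has zero mean and equals $1$ on $[-1,1]$. Let $\xi_0=\Delta\psi_0$, where $\psi_0\ne0$ is smooth, radial and supported in the open unit disc. Then $u_0=\nabla^\perp\psi_0$ is a steady Euler flow supported in that disc. Its horizontal translates stay in the strip where $\sigma=(1,0)$ and $\theta=0$. Hence $\zeta=0$, and the two solutions are
\[
u_t(x)=u_0(x_1-\beta_t,x_2),\qquad u^\eps_t(x)=u_0\big(x_1-\beta_t+\eps(Y_t-Y_0),x_2\big).
\]
The Ornstein-Uhlenbeck process is recurrent, so almost surely $\eps(Y_t-Y_0)=\pi$ at some time. At that time the two velocities have disjoint supports.\qed

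\end{document}
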